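# The short local algebras with non-projective reflexive modules.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $A$ be a local artin algebra with radical cube zero which is not self-injective. We give a necessary and sufficient condition for the existence of a non-projective reflexive $A$-module. Ringel has done this for the algebras of dimension 6 over an algebraically closed field; here the dimension and the ground ring are arbitrary. The criterion uses two rational numbers, the left and the right solidity of $A$, whose product has to be at least 1. We deduce that Ringel's theorem extends to the Hilbert type $(e,s)$, where $2\le s<e$, precisely when $s=2$. We also determine when there is a non-projective 3-torsionfree module, and answer a question of Ringel and Zhang.

*Key words.* Short local algebra. Reflexive module. Solid module. Kronecker module. 3-torsionfree module.

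## 1. Introduction.

Throughout, $A$ is a local artin algebra with radical $J$, for example a finite-dimensional local algebra over any field, or a commutative artinian local ring. We assume that $A$ is *short*: $J^3=0$. Put
$$D=A/J,\qquad E=J/J^2,\qquad S=J^2 .$$
These are vector spaces over the residue field $k$ of the center of $A$, and $\dim$ always refers to $k$. The lengths $e$ of $E$ and $s$ of $S$ form the *Hilbert type* $(e,s)$. We call $A$ *split* if $A$ is a $k$-algebra and $D=k$. Modules are finitely generated, and are left modules unless stated otherwise. We write $M^*=\operatorname{Hom}(M,A)$, and $t(M)$ is the minimal number of generators of $M$.

The problem of deciding whether all reflexive modules over a ring are projective goes back to Ramras [Ra]. Ringel and Zhang [RZ, Theorem 1.1] found necessary conditions for a split algebra which is not self-injective to have a non-projective reflexive module: $2\le s\le e-1$, and both ${}_AJ$ and $J_A$ are *solid*, that is, every endomorphism acts as a scalar on the socle. Ringel [R, Theorem 1.1 and Proposition 7.3] proved the converse for the Hilbert type $(3,2)$ and $k$ algebraically closed. We are going to solve the problem for all short local artin algebras.

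Assume that $A$ is not self-injective and satisfies the *socle condition*
$$J^2=\operatorname{soc}{}_AA=\operatorname{soc}A_A .$$
Then $s\ge2$. Writing maps of left modules on the right, let
$$H=\operatorname{End}({}_AS),\qquad F=\operatorname{Hom}({}_AE,{}_AS),$$
so that $F$ is a right $H$-module. Right multiplication provides embeddings $D\subset H$ and $E\subset F$. We define the *solidity* of $A$ by
$$\sigma(A)=\min_B\ \frac{\dim EB-\dim E}{\dim B-\dim D},$$
where $B$ runs through the subrings with $D\subsetneq B\subseteq H$, and $EB$ is the $B$-submodule of $F$ generated by $E$. We abbreviate $\sigma=\sigma(A)$ and $\sigma'=\sigma(A^{\mathrm{op}})$. In the split case, ${}_AJ$ is solid iff $\sigma>0$, see 3.3.

**1.1. Theorem.** *Let $A$ be a short local artin algebra which is not self-injective. The following are equivalent:*

- (i) *$J^2=\operatorname{soc}{}_AA=\operatorname{soc}A_A$ and $\sigma(A)\,\sigma(A^{\mathrm{op}})\ge1$.*
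- (ii) *$A$ has a non-projective reflexive module.*

*If $D=k$ is infinite, they are also equivalent to:*

- (iii) *$A$ has a non-projective reflexive module with fewer than $2s^4$ generators.*

For commutative $A$, the inequality in (i) says that
$$\dim EB\ \ge\ e+\dim B-1$$
for every subalgebra $B$ of the matrix algebra $H=M_s(k)$.

The two solidities have a module-theoretic meaning. Call a module *reduced* if it has no non-zero projective direct summand.

**1.2. Theorem.** *If the conditions of 1.1 hold, then the ratios $t(M^*)/t(M)$ of the non-zero reduced reflexive modules $M$ are precisely the rational numbers in the interval $[1/\sigma',\sigma]$.*

Next, we determine the exact range of Ringel's theorem.

**1.3. Theorem.** *Let $k$ be algebraically closed and $2\le s\le e-1$. For a short local $k$-algebra $A$ of Hilbert type $(e,s)$, consider the conditions:*

- (i) *${}_AJ$ and $J_A$ are solid.*
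- (ii) *$A$ has a non-projective reflexive module which is local.*
- (iii) *$A$ has a non-projective reflexive module.*

*Always* (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i). *If $s=2$, the three conditions are equivalent. If $s\ge3$, then for every $e>s$ both* (i) $\Rightarrow$ (iii) *and* (iii) $\Rightarrow$ (ii) *have counterexamples.*

The case $(e,s)=(3,2)$ is the main theorem of [R].

We always have $\sigma\le e/(s+1)$, and the case of equality is related to 3-torsionfree modules. Recall that $M$ is *$n$-torsionfree* if $\operatorname{Ext}^i(\operatorname{Tr}M,A)=0$ for $1\le i\le n$. Thus 2-torsionfree means reflexive.

**1.4. Theorem.** *Let $k$ be algebraically closed, and let $A$ be a short local $k$-algebra of Hilbert type $(e,s)$ which is not self-injective. The following are equivalent:*

- (i) *The socle condition holds and $\sigma(A)=e/(s+1)\ge1$.*
- (ii) *$A$ has a non-projective reflexive module $M$ with $\operatorname{Ext}^1(M,A)=0$.*
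- (iii) *$A$ has a non-projective 3-torsionfree module.*

*Commutative algebras with these properties exist for all $2\le s\le e-1$.*

The last assertion answers the question in [RZ, Section 1.8], where an example of type $(6,2)$ is recorded.

Section 7.3 shows that the bound in 1.1 (iii) has to grow at least quadratically: $s(s-2)$ generators may be needed. We have not determined its optimal order of growth.

**1.5. Outline.** Section 2 deals with Kronecker modules. Section 3 identifies $\sigma$ with an invariant of the Kronecker module $(H/D,F/E)$. In section 4, reflexivity is expressed as the injectivity of two maps, both depending linearly on one matrix. Theorems 1.1 and 1.2 follow in section 5. Theorem 1.3 is proved in sections 6 and 7, and Theorem 1.4 in section 8.

## 2. Kronecker modules.

In this section, $E,V,W$ are arbitrary finite-dimensional vector spaces over a field $k$, with $V\ne0$, and a bilinear map $E\times V\to W$ is given. For a subspace $U\subseteq V$, let $EU$ be the span of all products. The *expansion* of the Kronecker module $(V,W)$ is
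$$\lambda=\min_{0\ne U\subseteq V}\ \dim EU/\dim U .$$

**2.1.** The function $\varphi(U)=\dim EU-\lambda\dim U$ is non-negative and satisfies
$$\varphi(U+U')+\varphi(U\cap U')\le\varphi(U)+\varphi(U').$$
Therefore *there is a largest subspace $U$ with $\varphi(U)=0$, and it is non-zero.*

A $t\times u$ matrix $a$ with entries in $E$ defines a linear map $a_V\colon V^u\to W^t$, which sends $U^u$ into $(EU)^t$. Thus, *if $a_V$ is injective, then $u/t\le\lambda$.* We need an effective converse.

**2.2. Proposition.** *Let $k$ be infinite and $n=\dim V$. Let $t,u$ be positive integers with $u/t\le\lambda$ and with a common divisor $d>2n$. Then $a_V$ is injective for a general $t\times u$ matrix $a$ over $E$.*

Here "general" means outside the zero set of a suitable non-zero polynomial.

Without the explicit bound, this is known from the theory of semi-invariants of quivers; see [K] and the introduction of [DM]. For $t=u$ and $\dim V=\dim W$, Derksen and Makam [DM, Theorem 1.8] have a better bound. We give a direct proof, with a bound which does not depend on $u/t$. Step (1) is a degree count in the spirit of [EH]; it refines the regularity lemma of [IQS]. Step (3) is the stationarity argument of Ådlandsvik and Nenashev, in the form given in [BC].

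Proof. A column $c\in E^t$ is a linear map $V\to W^t$. For a matrix $a=(c_1,\dots,c_j)$, let $I(a)=c_1V+\dots+c_jV$. Let $r_j$ be the maximal, thus the general, value of $\dim I(a)$, and put $\rho_j=r_j-r_{j-1}$. For general $c,c_1,\dots,c_j$ we have
$$\dim c^{-1}I(c_1,\dots,c_j)=n-\rho_{j+1}.$$
Hence $n\ge\rho_1\ge\rho_2\ge\dots\ge0$.

(1) *There is an integer $\gamma_j$ with $0\le\gamma_j\le\rho_j$ and $r_j\equiv j\gamma_j \pmod t$.*

Choose vectors $v_{il}\in V$, for $1\le i\le j$ and $1\le l\le\rho_i$, such that the $c_iv_{il}$ form a basis of $I(a)$ for one general $a$. Their exterior product is a non-zero polynomial function of $a$ with values in $\Lambda^{r_j}(W^t)$. It is homogeneous of degree $\rho_j$ in $c_j$. Divide it by the greatest common divisor of its coordinates, and call the result $P(a)$.

Up to a scalar, $P$ is the only polynomial map with coprime coordinates such that $P(a)$ spans $\Lambda^{r_j}I(a)$ for general $a$. For $g\in GL_t(k)$ and $g'\in GL_j(k)$ we have $I(gag')=gI(a)$. Therefore
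$$P(gag')=\chi(g,g')\cdot gP(a)$$
for a rational character $\chi$, say $\chi(g,g')=(\det g)^w(\det g')^{\gamma_j}$. Scaling the last column shows that $\gamma_j$ is the degree of $P$ in $c_j$, so $0\le\gamma_j\le\rho_j$. Taking $g$ and $g'$ to be mutually inverse scalars gives $wt-j\gamma_j+r_j=0$.

(2) *We have $\rho_{u+1}=\rho_{u+2}$.*

By (1), we have $r_u\equiv0$ and $r_{u+2}\equiv2\gamma_{u+2}$ modulo $d$. Thus $d$ divides $\rho_{u+1}+\rho_{u+2}-2\gamma_{u+2}$. This number lies between $0$ and $2n$, so it is zero. Now use $\gamma_{u+2}\le\rho_{u+2}\le\rho_{u+1}$.

For the next step, let $I_0$ be the intersection of the spaces $I(b)$, taken over all $t\times u$ matrices $b$ with $\dim I(b)=r_u$. It is stable under $GL_t(k)$, so $I_0=W_0^{\,t}$ for a subspace $W_0\subseteq W$. Put $U=\{v\in V\mid Ev\subseteq W_0\}$.

(3) *We have $c^{-1}I(a)=U$ for a general pair $(c,a)$, where $a$ has $u$ columns.*

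By (2), general columns satisfy
$$c^{-1}I(c_1,\dots,c_u)=c^{-1}I(c_1,\dots,c_{u+1})=c^{-1}I(c_2,\dots,c_{u+1}).$$
After $u$ such exchanges, we get $c^{-1}I(a)=c^{-1}I(b)$ for general $(c,a,b)$.

Fix a general pair $(c,a)$, and let $x\in cV\cap I(a)$. Then $\dim(I(b)+kx)\le r_u$ for general $b$, and therefore for all $b$. Hence $x\in I_0$. This shows that $c^{-1}I(a)=c^{-1}(W_0^{\,t})$. The subspace $U$ is cut out by at most $n$ conditions of the form $yv\in W_0$ with $y\in E$. Since $t\ge n$, we have $c^{-1}(W_0^{\,t})=U$ for general $c$.

(4) Take general columns $c_1,\dots,c_{u+1}$, and let $a=(c_1,\dots,c_u)$. Assume that $\sum_{i\le u}c_iv_i\in W_0^{\,t}$. For each $i\le u$, the space $\sum_{l\ne i,\ l\le u+1}c_lV$ contains $W_0^{\,t}$, hence contains $c_iv_i$. By (3), $v_i\in U$.

Thus $U^u$ is the inverse image of $W_0^{\,t}$ under $a_V$. Since $W_0^{\,t}\subseteq I(a)$, we obtain
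$$\dim\operatorname{Ker}a_V=u\dim U-t\dim W_0\le u\dim U-t\dim EU\le0.\qquad\square$$

**2.3. Corollary.** *Let $k$ be any field. Let $(V,W)$ and $(V',W')$ be Kronecker modules for the same space $E$, with expansions $\lambda$ and $\lambda'$. Let $\mu>0$ be rational, with $\mu\le\lambda$ and $1/\mu\le\lambda'$. Then there is a $t\times u$ matrix $a$ over $E$ with $u/t=\mu$ such that $a_V$ and $(a^{\mathsf T})_{V'}$ are injective.*

*If $k$ is infinite, one may take any $t,u$ with $u/t=\mu$ and with a common divisor larger than $2\dim V$ and $2\dim V'$.*

Proof. If $k$ is infinite, apply 2.2 to $a$ and to $a^{\mathsf T}$.

Let $k$ be finite. Over $\bar k$, the largest subspace in 2.1 is Galois stable, hence defined over $k$. So the expansions do not change when we pass to $\bar k$, and a suitable matrix $a$ exists over a finite extension $K$ of $k$.

Write $a=\sum y_i\otimes T_i$ with $y_i\in E$ and matrices $T_i$ over $K$. Replace each entry of $T_i$ by its matrix in the regular representation of $K$ over $k$. This gives a matrix over $E$ with the same ratio $\mu$. Over $K$, it is transformed by invertible scalar matrices on both sides into the block diagonal sum of the Galois conjugates of $a$. Hence it has both injectivity properties. $\square$

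## 3. The solidity.

Assume that $A$ satisfies the socle condition and $s\ge2$. Since $ED=E$, the action of $H$ on $F$ induces a bilinear map
$$E\times H/D\to F/E .$$

**3.1. Proposition.** *The expansion $\lambda$ of $(H/D,F/E)$ is equal to $\sigma$.*

The idea that an extremal subspace is closed under multiplication comes from Hamidoune's isoperimetric method [H]; for linear versions, see [BL].

Proof. Clearly $\lambda\le\sigma$. Let $U/D$ be the largest subspace of $H/D$ with $\varphi(U/D)=0$. It suffices to show that $U$ is a subring.

Since $E(DU)=EU$ and $U\subseteq DU$, maximality gives $DU=U$. Fix $h\in U$. For a subspace $Z$ of a right $H$-module, put
$$Z^+=Z+Zh,\qquad Z^-=\{z\in Z\mid zh\in Z\}.$$
The surjection $Z\oplus Z\to Z^+$ sending $(z,z')$ to $zh-z'$ shows that $\dim Z^++\dim Z^-=2\dim Z$.

Both $U^+$ and $U^-$ contain $D$, because $Dh\subseteq U$. Moreover, $EU^+=(EU)^+$ and $EU^-\subseteq(EU)^-$. Therefore
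$$\varphi(U^+/D)+\varphi(U^-/D)\le2\varphi(U/D)=0.$$
It follows that $\varphi(U^+/D)=0$. By maximality, $U^+=U$, that is, $Uh\subseteq U$. $\square$

**3.2.** *We have $\sigma\le e/(s+1)$.*

Proof. Take $B=H$, and use $\dim F/E=e(s-1)\dim D$ and $\dim H/D=(s^2-1)\dim D$. $\square$

**3.3. Lemma.** *Let $A$ be any split short local algebra with $s\ge2$. If ${}_AJ$ and $J_A$ are solid, the socle condition holds. Under the socle condition, ${}_AJ$ is solid iff $\sigma>0$.*

Proof. A solid module is indecomposable, and an indecomposable module of Loewy length 2 has equal socle and radical. This gives the first assertion.

Write $J=E\oplus S$ as a vector space. An element $h\in H$ extends to an endomorphism of ${}_AJ$ iff $Eh\subseteq E$. These elements form a subalgebra, the largest subalgebra $B$ with $EB=E$. It is equal to $k$ iff $\sigma>0$. $\square$

## 4. Reflexive modules and admissible matrices.

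In this section, $A$ is not self-injective. In particular, $\operatorname{soc}{}_AA$ and $\operatorname{soc}A_A$ have length at least 2. Note that a two-sided ideal has the same length on both sides, as one sees by taking lengths over the center.

Let $a$ be a $t\times u$ matrix with entries in $J$. Its rows generate the left module $M(a)=A^ta\subseteq A^u$, and its columns generate the right module $N(a)=aA^u\subseteq A^t$. The pairing $(xa,ac)\mapsto xac$ yields embeddings
$$N(a)\to M(a)^*,\qquad M(a)\to N(a)^*. \tag{$*$}$$
The image of the first one consists of the right multiplications by columns $c\in A^u$, that is, of the homomorphisms which extend to $A^u$.

The following lemma should be compared with [RZ, Section 4], where the split case is considered.

**4.1. Lemma.** *Let $M\ne0$ be reduced and reflexive, with $t=t(M)$ and $u=t(M^*)$. Then $M\simeq M(a)$ for a $t\times u$ matrix $a$ over $J$ such that both maps $(*)$ are bijective and*
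$$JM(a)=S^u,\qquad N(a)J=S^t.$$
*Moreover, $A$ satisfies the socle condition.*

Proof. Take generators $m_1,\dots,m_t$ of $M$ and $f_1,\dots,f_u$ of $M^*$, and put $a_{ij}=f_j(m_i)$. Since $M$ is reduced, $a_{ij}\in J$. Evaluation on the generators identifies $M$ with $M(a)$ and $M^*$ with $N(a)$. Since $M$ is reflexive, both maps $(*)$ are bijective.

The simple module $L$ is not reflexive. Indeed, $L^*$ has a simple factor module, so $L^{**}$ contains a copy of $\operatorname{soc}A_A$. Hence $M$ has no simple direct summand, which means that $\operatorname{soc}M\subseteq JM$.

The $f_j$ give a $D$-basis of $M^*/M^*J$. So we may prescribe arbitrary elements of $S$ as their images under a homomorphism $M^*\to A$. Since $M=M^{**}$, this shows that $S^u\subseteq M(a)$. Thus
$$S^u\subseteq\operatorname{soc}M(a)\subseteq JM(a)\subseteq S^u.$$
In particular, $S\ne0$.

Let $z\in\operatorname{soc}{}_AA$. There is a homomorphism $M\to A$ which vanishes on $JM$ and sends $m_1$ to $z$. It is the right multiplication by a column $c\in A^u$. Since $S^uc=0$, no entry of $c$ is a unit. Therefore $z=\sum_j a_{1j}c_j\in S$.

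The assertions for the other side follow by symmetry. $\square$

**4.2. Admissible matrices.** From now on, assume the socle condition. For a $t\times u$ matrix $a$ over $J$, let $\bar a$ be its image over $E$. As in section 2, there is the map
$$\Phi_a\colon(H/D)^u\to(F/E)^t,\qquad h\mapsto\bar ah.$$
Let $\Phi'_a$ be the corresponding map for the algebra $A^{\mathrm{op}}$ and the matrix $a^{\mathsf T}$. We call $a$ *admissible* if $\Phi_a$ and $\Phi'_a$ are injective. We identify $H^u$ with $\operatorname{Hom}(S^u,S)$.

**Lemma.** *If $\Phi_a$ is injective, then $JM(a)=S^u$.*

Proof. Otherwise, there is $h\colon S^u\to S$ with simple image which vanishes on $JM(a)$. Then $\bar ah=0$, so $h\in D^u$. But a non-zero element of $D^u$ maps $S^u$ onto $S$, and $s\ge2$. $\square$

**4.3. Proposition.**

- (a) *The matrix $a$ in 4.1 is admissible.*
- (b) *If $a$ is an admissible $t\times u$ matrix, then both maps $(*)$ are bijective. The module $M=M(a)$ is reduced and reflexive, with $t(M)=t$ and $t(M^*)=u$.*

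Proof. (a) Let $h\in H^u$ with $\bar ah=\bar y$, where $y$ is a column with entries in $J$. This means that $(xa)h=xy$ for all rows $x$ with entries in $J$.

The rows of $a$ form a minimal generating set of $M(a)$. So any row $x\in A^t$ with $xa=0$ has entries in $J$, and then $xy=0$. Therefore $xa\mapsto xy$ is a well-defined homomorphism $M(a)\to A$. It is the right multiplication by some $c\in A^u$, and its restriction to $JM(a)=S^u$ is $h$. Thus $h\in D^u$. This shows that $\Phi_a$ is injective, and the same argument applies to $\Phi'_a$.

(b) By 4.2, $JM(a)=S^u$ and $N(a)J=S^t$. Since $J^2M=0$ and $J^2\ne0$, the module $M$ is reduced, and every homomorphism $\psi\colon M\to A$ maps into $J$.

Let $y$ be the column of the values of $\psi$ on the rows of $a$. The restriction of $\psi$ to $JM=S^u$ is an element $h\in H^u$, and the $A$-linearity of $\psi$ gives $\bar ah=\bar y$. Since $\Phi_a$ is injective, $h\in D^u$. Lift $h$ to $c\in A^u$. Then
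$$y-ac\in S^t\subseteq N(a),$$
so $y\in N(a)$. Thus the first map $(*)$ is bijective. By symmetry, so is the second, and $M$ is reflexive.

If $x\in A^t$ and $xa=0$, then $xS^t\subseteq xN(a)=0$, so $x$ has entries in $J$. Hence $t(M)=t$. In the same way, $t(M^*)=u$. $\square$

## 5. Proof of Theorems 1.1 and 1.2.

A non-projective reflexive module has a non-zero reduced direct summand, and this is again reflexive. So let $M\ne0$ be reduced and reflexive. By 4.1, the socle condition holds. By 4.3 (a), there is an admissible $t\times u$ matrix with $t=t(M)$ and $u=t(M^*)$. Now 2.1 and 3.1 give
$$u/t\le\sigma,\qquad t/u\le\sigma'.$$
In particular, $\sigma\sigma'\ge1$.

Conversely, assume 1.1 (i), and let $\mu$ be a rational number in $[1/\sigma',\sigma]$. Apply 2.3 to the Kronecker modules $(H/D,F/E)$ of $A$ and of $A^{\mathrm{op}}$, and lift the resulting matrix from $E$ to $J$. We obtain an admissible matrix $a$ with $u/t=\mu$. By 4.3 (b), $M(a)$ is a non-zero reduced reflexive module with ratio $\mu$. This proves Theorem 1.2 and the equivalence of (i) and (ii) in 1.1.

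Finally, let $D=k$ be infinite. Then $\dim H/D=s^2-1$, so $\sigma=p/q$ with $q\le s^2-1$. In 2.3 we may take $t=q(2s^2-1)$ and $u=p(2s^2-1)$. Then $t<2s^4$. $\square$

## 6. The algebras of Hilbert type $(e,2)$.

In the rest of the paper, $k$ is algebraically closed and $A=k\oplus E\oplus S$ is split.

**6.1. Multiplication matrices.** A basis $x_1,\dots,x_e$ of $E$ gives the *multiplication matrix* $C=(x_ix_j)$ with entries in $S$. Every square matrix whose entries span $S$ arises in this way. The transpose of $C$ belongs to $A^{\mathrm{op}}$. The socle condition says that the columns of $C$ are linearly independent over $k$, and that the rows are, too.

For any matrix $C$ over $S$ with $m$ rows, let $\langle C\rangle\subseteq S^m$ be the span of its columns. The algebra $H=\operatorname{End}_k(S)$ acts entrywise on $S^m$. Put
$$\delta_C(B)=\dim\langle C\rangle B-\dim\langle C\rangle .$$
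This number is additive for block diagonal sums of (possibly rectangular) matrices. If $C$ is the multiplication matrix of $A$, then $E\subset F$ is the inclusion $\langle C\rangle\subset S^e$. Thus
$$\sigma=\min_{B\ne k}\ \delta_C(B)/(\dim B-1).$$

For an element $y\in E$, regarded as a $1\times1$ matrix, $\Phi_y$ is injective iff only scalars $h\in H$ satisfy $yh\in\langle C\rangle$. Multiplying $C$ on either side by an invertible scalar matrix affects neither $\sigma$ nor the existence of such a $y$.

**6.2. Proposition.** *Assume the socle condition, $s=2$ and $\sigma>0$. Then $\Phi_y$ is injective for general $y\in E$.*

Proof. It is enough to find one such $y$. With respect to a basis $z_1,z_2$ of $S$, the matrix $C$ is a square matrix pencil.

First, let the pencil be regular. After a change of basis of $S$, we may assume that $C=z_1I+z_2T$ with a scalar matrix $T$. Then $E=\{z_1v+z_2Tv\mid v\in k^e\}$, and $z_1v+z_2w\mapsto w-Tv$ identifies $F/E$ with $k^e$. Let $z_1h=\alpha z_1+\gamma z_2$ and $z_2h=\beta z_1+\varepsilon z_2$. For $y=z_1v+z_2Tv$, the class of $yh$ is
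$$\bigl(\gamma+(\varepsilon-\alpha)T-\beta T^2\bigr)v .$$
In this way, $H/k$ is identified with the space of polynomials of degree at most 2. Since $\sigma>0$, the minimal polynomial of $T$ has degree at least 3. Choose $v$ with the same minimal polynomial as $T$. Then $\Phi_y$ is injective.

Second, let the pencil be singular. Since it is square, its Kronecker normal form [G, Chapter XII] contains a block with $m+1$ rows and $m$ columns. The $i$-th column of this block has $z_1$ in row $i$, has $z_2$ in row $i+1$, and is zero elsewhere. We have $m\ge1$, since $C$ has no zero row.

Let $y$ be the first column of the block. The only elements of $\langle C\rangle$ supported in the first two rows of the block are the multiples of $y$. So $yh\in\langle C\rangle$ implies $yh=\alpha y$ for some $\alpha\in k$, and then $h=\alpha$. $\square$

**6.3. Proof of Theorem 1.3, first part.** The implication (ii) $\Rightarrow$ (iii) is clear, and (iii) $\Rightarrow$ (i) follows from 1.1 and 3.3.

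Let $s=2$ and assume (i). By 3.3, Proposition 6.2 applies to $A$ and to $A^{\mathrm{op}}$. So a general $y\in E$ is admissible. By 4.3, $Ay$ is a non-projective reflexive module, and it is local. $\square$

## 7. Algebras with $s\ge3$.

Let $z_1,\dots,z_s$ be a basis of $S$. For 7.1 and 7.2, fix $e>s$ and put
$$S'=\langle z_1,z_2,z_3\rangle,\qquad S''=\langle z_4,\dots,z_s\rangle,\qquad z=z_1+z_4+\dots+z_s .$$
Let $\Delta$ be the diagonal matrix of size $e-3$ whose diagonal entries are $z_4,\dots,z_s$ and $e-s$ copies of $z$. Let $H_0\subseteq H$ be the subalgebra of the maps which have $z_4,\dots,z_s,z$ as eigenvectors. For $h\in H_0$ we have $z_1h\in kz_1+S''$.

We will use the following fact.

$(**)$ *An element of $H_0$ which acts on $S'$ as a scalar is a scalar.*

Indeed, we may assume that $S'h=0$. Then $zh\in S''\cap kz=0$, so the eigenvalues of $z_4,\dots,z_s$ vanish.

Consider the matrices
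$$C_1=\begin{bmatrix}0&z_3&z_1\\ z_3&z_2&0\\ z_1&0&0\end{bmatrix},\qquad
C_2=\begin{bmatrix}0&z_3&-z_2\\ -z_3&0&z_1\\ z_2&-z_1&0\end{bmatrix}.$$
Both $C_1\oplus\Delta$ and $C_2\oplus\Delta$ define algebras of Hilbert type $(e,s)$ which satisfy the socle condition.

**7.1. Proposition.** *The commutative algebra with multiplication matrix $C_1\oplus\Delta$ has a solid radical, but all its reflexive modules are projective.*

Proof. Let $Eh\subseteq E$. Then $h\in H_0$, and $h$ preserves $\langle C_1\rangle$. The third column shows that $z_1h\in kz_1$. Subtracting a scalar, we may assume that $z_1h=0$.

The space $\langle C_1\rangle$ contains no non-zero column of the form $(0,w,0)^{\mathsf T}$. Applying $h$ to the first column therefore gives $z_3h=0$, and then the second column gives $z_2h=0$. By $(**)$, $h=0$. Thus $J$ is solid.

For $i=2,3$, let $h_i$ send $z_i$ to $z_1$ and the other basis vectors to zero. Then $B=\langle1,h_2,h_3\rangle$ is a subalgebra with $\delta_\Delta(B)=0$ and
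$$\langle C_1\rangle B=\langle C_1\rangle\oplus k\,(0,z_1,0)^{\mathsf T}.$$
Hence $\sigma=\sigma'\le\frac12$, and Theorem 1.1 applies. $\square$

The next algebra is modelled on a ring of characteristic 2 without exact zero divisors, found in [CJRSW].

**7.2. Proposition.** *The algebra with multiplication matrix $C_2\oplus\Delta$ has non-projective reflexive modules, but none of them is local.*

Proof. Taking coordinates row by row, we identify $S^3$ with the space of $3\times s$ matrices. Then $Y=\langle C_2\rangle$ is the space of alternating $3\times3$ matrices, placed in the first three columns.

*No map $\Phi_y$ with $y\in E$ is injective.* The first three entries of $y\in S^e$ span a proper subspace $S_0$ of $S'$, since an alternating $3\times3$ matrix is singular. Choose $h\in H$ with image $kz$ which vanishes on $S_0+S''$. Then $yh\in E$, and $h$ is not a scalar.

A local non-projective reflexive module would give an admissible matrix with one row, by 4.3. Any entry $y$ of this row would have $\Phi_y$ injective. So there is no such module.

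Since $C_2^{\mathsf T}=-C_2$, we have $\sigma=\sigma'$. It remains to show that $\sigma\ge1$. Let $B\subseteq H$ be a subalgebra and $B_0=B\cap H_0$. Then $B/B_0$ embeds into the direct sum of the spaces $wB/kw$, where $w$ runs through the diagonal entries of $\Delta$. So $\delta_\Delta(B)\ge\dim B/B_0$, and it suffices to prove that
$$\delta_{C_2}(B_0)\ge\dim B_0-1. \tag{1}$$

Let $\mathfrak p$ be the 7-dimensional space of $3\times3$ matrices with first row of the form $(\alpha,0,0)$. By $(**)$, restriction to $S'$ embeds $H_0/k$ into $\mathfrak p/k\oplus(k^3)^{s-3}$. The product with $Y$ takes values in $S^3/Y=M_3(k)/Y\oplus(k^3)^{s-3}$, and is given by the matrix multiplications
$$Y\times\mathfrak p/k\to M_3(k)/Y,\qquad Y\times k^3\to k^3.$$

A direct sum of Kronecker modules with expansion at least 1 has expansion at least 1: intersect a subspace with one summand and project it to the other. So (1) follows once we show that both displayed modules have expansion at least 1. For the second one this is clear, since a line is mapped onto a plane and any larger subspace onto $k^3$.

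For the first one, identify $M_3(k)/Y$ with the space of quadratic forms in $\xi=(\xi_1,\xi_2,\xi_3)^{\mathsf T}$, by $g\mapsto\xi^{\mathsf T}g\xi$. Let $U\subseteq\mathfrak p/k$. The space $Q=YU$ is spanned by the components of the cross products $\xi\times g\xi$ with $g\in U$. Put $m=\dim Q$.

The map $g\mapsto\xi\times g\xi$ embeds $U$ into the kernel of the map
$$Q^3\to\xi_1Q+\xi_2Q+\xi_3Q,\qquad (q_i)\mapsto\textstyle\sum\xi_iq_i .$$
By Macaulay's bound [BH, Theorem 4.2.10], for $m=0,1,2,3,4$ the space on the right has dimension at least $0,3,5,6,8$, respectively. Thus $\dim U\le m$ whenever $m\le4$.

If $m\ge5$, the only case left is $U=\mathfrak p/k$, of dimension 6. Here $g\xi$ can be $(0,l,0)^{\mathsf T}$ or $(0,0,l)^{\mathsf T}$ for any linear form $l$. So $Q$ contains all products $\xi_il$, and $m=6$. $\square$

Propositions 7.1 and 7.2 complete the proof of Theorem 1.3.

Our last example shows that the inequality $\sigma\sigma'\ge1$ cannot be replaced by the two conditions $\sigma\ge1$ and $\sigma'\ge1$.

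**7.3. Proposition.** *Let $s\ge3$ and $n=s(s-2)$. There is a short local algebra with $\dim J^2=s$, $\sigma=1/n$ and $\sigma'\ge n$. It has non-projective reflexive modules, and each of them needs at least $n$ generators.*

Proof. Let $G$ be an $s\times(s^2-1)$ matrix over $S$ whose columns form a basis of the trace zero hyperplane in $S^s=M_s(k)$. Let $R$ be the row $(z_1,\dots,z_s)$ and $L$ the column $(z_1,z_2)^{\mathsf T}$. Put $m=s^2-s-1+n(s-1)$.

Let $C$ be the block diagonal sum of $G$, of $n$ copies of $R$, and of $m$ copies of $L$. This matrix is square, and its rows as well as its columns are linearly independent.

Let $B\ne k$ be a subalgebra of $H$. Only scalars preserve the trace zero hyperplane under right multiplication, so $\delta_G(B)=1$. Also $\delta_R(B)=0$. Thus
$$\delta_C(B)=1+m\,\delta_L(B).$$
We have $\delta_L(B)=0$ iff $B$ acts by scalars on $\langle z_1,z_2\rangle$. The largest such subalgebra has dimension $n+1$. Every other $B$ satisfies $\delta_C(B)\ge1+m\ge s^2-1$. Therefore $\sigma=1/n$.

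On the other side, $\delta_{R^{\mathsf T}}(B)=\dim B-1$, so $\sigma'\ge n$. The last assertion follows from 1.1 and 1.2. $\square$

## 8. Proof of Theorem 1.4.

We use the following fact from [RZ, Sections 2.2 and 2.3]. On isomorphism classes of indecomposable non-projective modules, the syzygy operator $\Omega$ is a bijection from the reflexive modules $M$ with $\operatorname{Ext}^1(M,A)=0$ onto the 3-torsionfree modules. In particular, (ii) and (iii) are equivalent.

**8.1. (ii) implies (i).** The socle condition holds by 1.1. We may assume that $M$ is indecomposable. Let $t=t(M)$, $u=t(M^*)$ and $v=t(\Omega M)$.

The module $\Omega M$ is reduced and reflexive. The sequence $0\to M^*\to A^t\to(\Omega M)^*\to0$ is exact, and $M^*$ lies in the radical of $A^t$. So $t((\Omega M)^*)=t$.

By 4.1, the lengths of $M$ and $\Omega M$ are $t+su$ and $v+st$. Their sum is $t(1+e+s)$. Using 1.2 and 3.2, we get
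$$et=su+v\le(s\sigma+\sigma')\,t\le et .$$
This forces $\sigma=\sigma'=e/(s+1)$. By 1.1, this number is at least 1. $\square$

**8.2. Annihilators.** Assume the socle condition. A row $x\in E^t$ and a column $y\in E^t$ have a product $xy\in S$. For a space $Y$ of columns, let ${}^\perp Y$ be the space of rows $x$ with $xY=0$. For a space $X$ of rows, define $X^\perp$ similarly.

**Lemma.** *Let $a$ be a $t\times u$ matrix over $E$, and let $Y$ be the $k$-span of its columns. Then $\Phi_a$ is injective iff $\dim{}^\perp Y=et-su$ and $({}^\perp Y)^\perp=Y$. In this case, $\dim Y=u$.*

Proof. The first condition says that $x\mapsto xa$ maps $E^t$ onto $S^u$. By 4.2, it is necessary, so let us assume it. Then $h\mapsto ah$ is injective on $H^u$. In particular, $\dim Y=u$.

A column $y\in E^t$ lies in $({}^\perp Y)^\perp$ iff $x\mapsto xy$ factors through $x\mapsto xa$, that is, iff $y=ah$ for some $h\in H^u$. Finally, $ah\in Y$ iff $h\in k^u$. $\square$

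**8.3. (i) implies (ii).** Put $d=2s^2-1$, $t=(s+1)d$ and $u=ed$. Then $et-su=u$ and $u/t=\sigma$.

By 2.2, there is a $t\times u$ matrix $a$ with $\Phi_a$ injective. Let $Y$ be its column space and $X={}^\perp Y$. By 8.2, both spaces have dimension $u=et-su$, and $X^\perp=Y$. Let $b$ be a $u\times t$ matrix with row space $X$. Lemma 8.2 for $A^{\mathrm{op}}$ shows that $\Phi'_b$ is injective. Therefore $\sigma'\ge u/t\ge1$.

It follows from 2.3 that there are admissible matrices of size $t\times u$ and also of size $u\times t$. Let $\mathcal U$ be the set of column spaces of the former, and $\mathcal U'$ the set of row spaces of the latter. These are non-empty open subsets of the Grassmannian of $u$-dimensional subspaces of $E^t$.

By 8.2, $Y\mapsto{}^\perp Y$ is an injective morphism from $\mathcal U$ to this Grassmannian. For dimension reasons it is dominant, so its image meets $\mathcal U'$. Hence there are admissible matrices $a$ and $b$ such that the row space $X$ of $b$ is $\{x\in E^t\mid xa=0\}$. Then
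$$\Omega M(a)=X\oplus S^t=M(b).$$
By 4.3 (b), every homomorphism $M(b)\to A$ extends to $A^t$. So the non-projective reflexive module $M(a)$ satisfies $\operatorname{Ext}^1(M(a),A)=0$. $\square$

**8.4. Existence.** Let $2\le s\le e-1$. Choose $w_1,\dots,w_e\in S$ such that any $s$ of them are linearly independent. The diagonal matrix $C$ with these entries defines a commutative algebra which satisfies the socle condition. We have
$$\delta_C(B)=\sum_{i=1}^e\dim(w_iB/kw_i).$$

An endomorphism of $S$ which has $s+1$ of the $w_i$ as eigenvectors is a scalar. Hence any $s+1$ terms of this sum add up to at least $\dim B-1$. Averaging over all choices of $s+1$ terms gives
$$\delta_C(B)\ge\frac e{s+1}\,(\dim B-1).$$
Together with 3.2, this shows that $\sigma=e/(s+1)$. $\square$
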